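\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Skeletal stochastic differential equations for\\ continuous-state branching processes with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete, Fontbona and Kyprianou represented a continuous-state branching process and its discrete skeleton as the strong solution of a coupled SDE, and suggested that populations with competition might have a similar decomposition. We construct one for a general finite-mean branching mechanism and a general competition function, for both infinite and finite time horizons. The coupled SDE has a unique strong solution, its continuous component is the population with competition, and the conditional law of the skeleton given the mass is identified.

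Two features of the classical picture are lost. The number of prolific individuals, when non-trivial, is Poisson for every initial mass only if the competition is linear. Also, conditioning on long survival need not reduce the skeleton to a spine. It does so when the per capita death rate is non-decreasing, but not for the critical Feller diffusion with competition $x^\kappa$, $0<\kappa<1/2$.
\end{abstract}

\section{Introduction}

Consider a branching mechanism
\[
\psi(\theta)=-\alpha\theta+\beta\theta^2+\int_0^\infty(\e^{-\theta r}-1+\theta r)\Pi(\dd r),\qquad\theta\ge0,
\]
with $\alpha\in\mathbb R$, $\beta\ge0$ and $\int(r\wedge r^2)\Pi(\dd r)<\infty$. We assume that $\psi$ is not linear and that $\psi(\infty)=\infty$, and we write $\lambda^*$ for its largest root. Grey's condition
\begin{equation}\label{grey}
\int^\infty\frac{\dd\theta}{\psi(\theta)}<\infty
\end{equation}
is assumed only where stated. A \emph{competition function} is a continuous $g:[0,\infty)\to[0,\infty)$ such that $g(0)=0$ and $g(x)+Kx$ is non-decreasing for some $K\ge0$. The per capita death rate $\gamma(x)=g(x)/x$ may be unbounded both at $0$ and at $\infty$.

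The continuous-state branching process (CSBP) with competition is the solution of
\begin{equation}\label{X}
X_t=x+\int_0^t(\alpha X_s-g(X_s))\dd s+\sqrt{2\beta}\int_0^t\!\int_0^{X_s}W(\dd s,\dd u)+\int_0^t\!\int_0^\infty\!\!\int_0^{X_{s-}}r\tilde N(\dd s,\dd r,\dd\nu).
\end{equation}
Here $W$ is a white noise with intensity $\dd s\,\dd u$, and $\tilde N$ is the compensated version of an independent Poisson random measure $N$ with intensity $\dd s\,\Pi(\dd r)\dd\nu$. By \cite[Theorems 2.3 and 2.5]{DL}, there is a unique non-negative strong solution, and it is non-decreasing in $x$. We write $\PP_x$ for its law, $\zeta$ for its absorption time at $0$, and
\[
Lf(x)=(\alpha x-g(x))f'(x)+\beta xf''(x)+x\int_0^\infty\big(f(x+r)-f(x)-rf'(x)\big)\Pi(\dd r)
\]
for its generator. The choice $g=0$ gives the $\psi$-CSBP, and $g(x)=cx^2$ gives Lambert's logistic process \cite{Lam}. The models of Berestycki, Fittipaldi and Fontbona \cite{BFF} are also included. Three lines of earlier work are relevant.

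\medskip
\noindent{\bf Skeletons of CSBPs.} When $g=0$ and $\alpha>0$, the prolific individuals (those whose progeny grows without bound) form a Galton--Watson process. Given the mass $X_t$, their number is Poisson with mean $\lambda^*X_t$ \cite{DW,BFM,BKM}. Fekete, Fontbona and Kyprianou \cite[Theorem 2.1]{FFK} showed that, for each intensity $\lambda\ge\lambda^*$, mass and skeleton form the unique strong solution of a coupled SDE. Their Theorem 2.2 does the same for the individuals with descendants at a fixed time $T$. There are spatial and multitype decompositions \cite{FFK2,FPPP}. Foucart and H\'enard \cite{FH} reached all $\lambda>0$, and all mechanisms, through the intertwining theory of Rogers and Pitman \cite{RP}. All these results rest on the branching property. The case of competition is raised at the end of the introduction of \cite{FFK}.

\medskip
\noindent{\bf Genealogies under competition.} Donnelly and Kurtz \cite{DK} described the genealogy of a neutral population conditionally on its total mass, and we use their description throughout. Kurtz and Rodrigues \cite{KR} and Etheridge and Kurtz \cite{EK} gave conditionally Poisson particle representations which accommodate density-dependent death. The Poisson members of our family of skeletons are close to these, but we shall see that under non-linear competition they do not count the prolific individuals. H\'enard \cite{Hen} studied Doob transforms and intertwinings in the model of \cite{DK}. A different genealogy for \eqref{X}, in which competition follows a ranking of the individuals, is constructed in \cite{BFF}.

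\medskip
\noindent{\bf Conditioning on survival.} For a critical or subcritical CSBP conditioned to be alive at time $T$, the skeleton converges to a single line as $T\to\infty$ \cite[Theorem 2.3]{FFK}. Under competition, the conditioned total mass has been studied in \cite{CCL} for diffusions and in \cite{LWZ} for processes with jumps. Spines for discrete interacting populations appear in \cite{Ban}.

\medskip
Our aim is to extend the first two theorems of \cite{FFK} to every competition function, and to see what remains of the third. The main difficulty is that the Poisson weights are replaced by functions with no closed form. The coefficients of the SDE involve their derivatives, while $g$ need not be differentiable and no regularity is assumed of $\Pi$.

\section{Main results}

We first describe how a part of the population evolves when competition affects all individuals equally. Put $z_t=\Delta X_t/X_t$ for $t<\zeta$. Given the path of $X$, let $(P_t,t<\zeta)$ be the frequency of one of two neutral types in the model of \cite{DK}, with $P_0=p$. This is the $[0,1]$-valued martingale which diffuses with generator $(\beta/X_t)p(1-p)\partial_p^2$ and, at a jump time of $X$, moves to $(1-z_t)P_{t-}+z_t$ with probability $P_{t-}$ and to $(1-z_t)P_{t-}$ otherwise. Let
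\[
Y_t=(1-P_t)X_t\quad(t<\zeta),\qquad Y_t=0\quad(t\ge\zeta).
\]
By It\^o's formula, $Y$ and $X-Y$ are weak solutions of equations of the form \eqref{X} with independent noises, in which the competition terms are $\gamma(X)Y$ and $\gamma(X)(X-Y)$. We shall see that $Y_\infty=\lim_{t\to\infty}Y_t$ exists and belongs to $\{0,\infty\}$.

A skeleton is specified by two parameters:
\begin{itemize}
\item a \emph{horizon} $T\in(0,\infty]$, where \eqref{grey} is assumed if $T<\infty$;
\item a continuous \emph{marking rate} $a:(0,\infty)\to[0,\infty)$ such that $a/(1+\gamma)$ is bounded.
\end{itemize}
Marks fall on the population at rate $a(X_t)$ per unit mass. The skeleton consists of the individuals whose progeny receives a mark or persists until the horizon. In particular, $a=0$ gives the prolific individuals if $T=\infty$, and the ancestors of the population at time $T$ otherwise. The probability that the subpopulation $Y$ contains no individual of the skeleton is
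\begin{equation}\label{G}
G(T,x,p)=\EE_{x,p}\big[\cE_T\one_{\{Y_T=0\}}\big],\qquad\text{where }\ \cE_t=\exp\Big(-\int_0^ta(X_s)Y_s\dd s\Big).
\end{equation}
We prove in Sections \ref{lines} and \ref{reg} that
\begin{equation}\label{h}
G(T,x,p)=\sum_{n\ge0}h_n(T,x)p^n
\end{equation}
for a probability distribution $h(T,x)$ on $\NN_0$, and that each $h_n$ is $C^1$ in $x>0$. Moreover, the set $S=\{n:h_n(T,x)>0\}$ does not depend on $x>0$, and $S=\NN_0$ if $T<\infty$. We set $h_n(T,0)=\one_{\{n=0\}}$.

For $0\le t<T$ and $x>0$ put $w_n(t,x)=n!\,x^{-n}h_n(T-t,x)$. For $n\in S$ define
\begin{align*}
\rho(t,x,n,r)&=\frac{w_n(t,x+r)}{w_n(t,x)},\\
b(t,x,n)&=\alpha x-g(x)+2\beta x\,\partial_x\log w_n(t,x)+x\int_0^\infty r\big(\rho(t,x,n,r)-1\big)\Pi(\dd r),\\
R_0(t,x,n,r)&=na(x)\frac{w_{n-1}(t,x)}{w_n(t,x)},\qquad R_k(t,x,n,r)=n\frac{w_{n+k-1}(t,x+r)}{w_n(t,x)}\quad(k\ge2),
\end{align*}
where $w_{-1}=0$. Let $M$ be a Poisson random measure, independent of $W$ and $N$, with intensity $\dd s\,\eta(\dd r,\dd k)\dd\nu$, where
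\[
\eta(\dd r,\dd k)=\delta_0(\dd r)(\delta_0+\beta\delta_2)(\dd k)+\sum_{j\ge2}\frac{r^j}{j!}\Pi(\dd r)\delta_j(\dd k).
\]
Write $\rho_s(r)$ and $R_{k,s}(r)$ for the coefficients evaluated at $(s,\Lambda_{s-},Z_{s-},r)$. The skeletal SDE is
\begin{equation}\label{SDE}
\begin{split}
\binom{\Lambda_t}{Z_t}={}&\binom{\Lambda_0}{Z_0}+\int_0^t\binom{b(s,\Lambda_s,Z_s)+2\beta Z_s}{0}\dd s+\sqrt{2\beta}\int_0^t\!\int_0^{\Lambda_s}\binom10W(\dd s,\dd u)\\
&+\int_0^t\!\int_0^\infty\!\!\int_0^{\Lambda_{s-}\rho_s(r)}\binom r0\tilde N(\dd s,\dd r,\dd\nu)\\
&+\int_0^t\!\int_0^\infty\!\!\int_{\Lambda_{s-}\rho_s(r)}^{(\Lambda_{s-}+rZ_{s-})\rho_s(r)}\binom r0N(\dd s,\dd r,\dd\nu)\\
&+\int_0^t\!\int_{[0,\infty)\times\NN_0}\int_0^{R_{k,s}(r)}\binom r{k-1}M(\dd s,\dd r,\dd k,\dd\nu).
\end{split}
\end{equation}
A solution is an adapted c\`adl\`ag process on $[0,T)$ with values in $((0,\infty)\times S)\cup\{(0,0)\}$. It must satisfy \eqref{SDE} until $\Lambda$ first falls below $\varepsilon$, for every $\varepsilon>0$, and equal $(0,0)$ from the limit of these times onwards.

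\begin{theorem}\label{main}
For every competition function $g$, horizon $T$ and marking rate $a$, equation \eqref{SDE} has a pathwise unique strong solution from every initial value in $(0,\infty)\times S$. If $\Lambda_0=x$, and $Z_0$ is independent of the noise with law $h(T,x)$, then:
\begin{description}
\item[(i)] for $t<T$, the law of $Z_t$ given $(\Lambda_s,s\le t)$ is $h(T-t,\Lambda_t)$;
\item[(ii)] $(\Lambda_t,t<T)$ is Markovian and is a weak solution of \eqref{X};
\item[(iii)] given $Z_0=0$, the law of $\Lambda$ is that of $(X_t,t<T)$ under the probability measure proportional to $\exp(-\int_0^Ta(X_s)X_s\dd s)\one_{\{X_T=0\}}\dd\PP_x$. For $a=0$, this is $X$ conditioned to die out by the horizon.
\end{description}
\end{theorem}

The last line of \eqref{SDE} describes deaths and branching in the skeleton, together with the mass released at branch points. The line above it and the drift $2\beta Z$ describe immigration along the skeleton.

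Take $g=0$. For $T=\infty$ and $a=\psi(\lambda)$ with $\lambda\ge\lambda^*>0$, we get $w_n=\lambda^n\e^{-\lambda x}$, $\rho=\e^{-\lambda r}$ and $b=-\psi'(\lambda)x$. For $T<\infty$ and $a=0$, the same formulas hold with $\lambda$ replaced by $-\log\PP_1(X_{T-t}=0)$. Up to the parametrisation of the Poisson noise, these are the equations of \cite[Theorems 2.1 and 2.2]{FFK}. Our second result determines exactly when the infinite-horizon weights are Poisson.

\begin{theorem}\label{poisson}
Let $T=\infty$ and suppose that $S\ne\{0\}$. Then $h(\infty,x)$ is a Poisson distribution for every $x>0$ if and only if
\[
a=\psi(\lambda)+\lambda\gamma\quad\text{for some constant }\lambda>0,
\]
and in that case its mean is $\lambda x$. In particular, if $X$ tends to infinity with positive probability, then the number of prolific individuals is Poisson for every initial mass if and only if $g$ is linear.
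\end{theorem}

In the Poisson case, \eqref{SDE} is the equation of \cite{FFK} with an extra drift $-g(\Lambda)$ and an extra death rate $\gamma(\Lambda)$ for each individual of the skeleton. The last assertion applies, for example, whenever $\sup\gamma<\alpha$. Our third result concerns the emergence of a spine.

\begin{theorem}\label{spine}
Assume \eqref{grey}, and that $\zeta<\infty$ almost surely from every initial mass. For $T<\infty$, let $(\Lambda^T,Z^T)$ solve \eqref{SDE} with $a=0$, $\Lambda_0^T=x$ and $Z_0^T$ of law $h(T,x)$.
\begin{description}
\item[(i)] If $\gamma$ is non-decreasing, then for every $t_0>0$,
\[
\lim_{T\to\infty}\PP\big(Z^T_t=1\text{ for all }t\le t_0\mid Z_0^T\ge1\big)=1.
\]
\item[(ii)] Suppose in addition that $\gamma$ is constant or unbounded. Given $Z_0^T\ge1$, the law of $(\Lambda^T,Z^T)$ on $[0,t_0]$ converges in total variation to that of $(X^\uparrow,1)$. Here $X^\uparrow$ is the Doob transform of $X$ by a martingale $\e^{\lambda_0t}\varphi(X_t)$, with $\varphi(0)=0$ and $\varphi>0$ elsewhere.
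\item[(iii)] If $\psi(\theta)=\theta^2$, $g(y)=y^\kappa$ with $0<\kappa<1/2$, and $x=1$, then for some $t_0>0$,
\[
\limsup_{T\to\infty}\PP\big(Z^T_{t_0}\ge2\mid Z_0^T\ge1\big)>0.
\]
\end{description}
\end{theorem}

\begin{rem}
Part (ii) covers the logistic process and, with $\gamma=0$, \cite[Theorem 2.3]{FFK}. Part (iii) shows that the latter theorem does not extend to all increasing $g$. For bounded non-constant $\gamma$, part (i) gives the thinning of the skeleton, but we do not prove that the conditioned mass converges. Nor do we treat the infinite-mean mechanisms of \cite{FH}, or their skeletons with $\lambda<\lambda^*$, in which the mass creates new lines.
\end{rem}

Section \ref{lines} constructs the weights $h_n$, and Section \ref{reg} establishes their regularity. The three theorems are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}. Positive constants $c,C$ may change from line to line.

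\section{Ancestral lines given the total mass}\label{lines}

Given $X$, the \emph{ancestral chain} is the Markov chain on $\NN_0$ which runs backwards in time as follows. From $m$ it moves to $m+1$ at rate $a(X_t)X_t$, and to $m-1$ at rate $\beta m(m-1)/X_t$. At a jump time of $X$, each of its $m$ lines is selected independently with probability $z_t$, and the selected lines merge. The matrix $c_z$ of this last step is given by
\[
c_z(n,n)=(1-z)^n+nz(1-z)^{n-1},\qquad c_z(n+k-1,n)=\binom{n+k-1}{k}z^k(1-z)^{n-1}\quad(k\ge2)
\]
for $n\ge1$, and $c_z(0,0)=1$. For each fixed $n$,
\begin{equation}\label{cz}
\sup_m\big|c_z(m,n)-\one_{\{m=n\}}\big|\le C_nz^2 .
\end{equation}
Since $\sum z_t^2$ is finite on compact subsets of $[0,\zeta)$, the chain is well defined. Let $Q_{s,t}(m,n)$ be the probability that it goes from $m$ at time $t<\zeta$ to $n$ at time $s\le t$, using the jumps of $X$ in $(s,t]$. For $t\ge\zeta$ we only use $m=0$. This makes sense because $a(X)X\le C(X+g(X))$ is locally bounded, so finitely many lines are created in bounded time. Extra lines do not affect the mergers among the others, so the chain is stochastically increasing in $m$.

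We have the duality
\begin{equation}\label{dual}
\EE_{x,p}\big[P_t^m\cE_t\mid X\big]=\sum_nQ_{0,t}(m,n)p^n .
\end{equation}
For $a=0$ this is the usual moment duality: by It\^o's formula, the conditional moments of $P_t$ solve the triangular system of Kolmogorov equations of the chain. In general, $\cE_t$ is the mean of $\prod_iP_{t_i}$ over a Poisson process $(t_i)$ on $[0,t]$ with intensity $a(X_s)X_s\dd s$. Applying the case $a=0$ between successive points $t_i$ gives \eqref{dual}.

We also record that, for a deterministic $C^1$ function $v\ge0$, the process $\e^{-v(t)Y_t}\cE_t$ has drift
\begin{equation}\label{ito}
\e^{-v(t)Y_t}\cE_t\,Y_t\big[\psi(v(t))+v(t)\gamma(X_t)-a(X_t)-v'(t)\big].
\end{equation}

\begin{lemma}\label{basic}
Almost surely $Y_\infty\in\{0,\infty\}$. Formula \eqref{h} defines a probability distribution with
\[
h_0(T,x)\ge\e^{-c_Tx},\qquad\sum_nnh_n(T,x)\le c_Tx,
\]
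for a finite constant $c_T$. For every bounded stopping time $\sigma<T$ of $X$,
\begin{equation}\label{harm}
h_n(T,x)=\EE_x\sum_mh_m(T-\sigma,X_\sigma)Q_{0,\sigma}(m,n).
\end{equation}
The set $S$ does not depend on $x>0$. For finite $T$, we have $S=\NN_0$, and $H_n(T,x):=\sum_{m\ge n}h_m(T,x)$ is non-increasing in $T$.
\end{lemma}

\begin{proof}
Choose $\lambda>\lambda^*$ with $a\le\psi(\lambda)+\lambda\gamma$. By \eqref{ito} with $a=0$, the process $\e^{-\lambda Y}$ is a bounded submartingale and $\int_0^\infty Y_t\e^{-\lambda Y_t}\dd t<\infty$. Hence $Y$ converges, to $0$ or to $\infty$.

Average \eqref{dual} over $m$ with the Poisson law of mean $\theta X_t$. This shows that $p\mapsto\EE_{x,p}[\e^{-\theta Y_t}\cE_t]$ is a probability generating function. It tends to $G(T,x,p)$ on taking $t=T$ and $\theta\to\infty$ if $T<\infty$, and on letting $t\to\infty$ otherwise.

If $T=\infty$, take $v=\lambda$ in \eqref{ito}. If $T<\infty$, let $v$ solve $v'=\psi(v)-\psi(\lambda)$ with $v(T)=\theta>\lambda$. Then $v\ge\lambda$, and $v(0)$ is bounded in $\theta$ by \eqref{grey}. In both cases \eqref{ito} is non-negative, so $G(T,x,p)\ge\e^{-c_T(1-p)x}$. Thus $G(T,x,\cdot)$ is itself a probability generating function, and it satisfies the stated bounds. The strong Markov property gives
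\begin{equation}\label{Gmart}
G(T,x,p)=\EE_{x,p}\big[\cE_\sigma G(T-\sigma,X_\sigma,P_\sigma)\big].
\end{equation}
Using \eqref{dual} and comparing coefficients yields \eqref{harm}.

The process $X$ passes from any positive level to any other with positive probability. Indeed, it has no negative jumps, it tends to $0$ with positive probability, and it can move up by jumps or, if $\Pi=0$, as a regular diffusion. Also $Q_{0,t}(n,n)>0$ for $t<\zeta$. So by \eqref{harm}, $h_n(\infty,\cdot)$ is positive everywhere on $(0,\infty)$ or nowhere.

Now let $T<\infty$. The limit above shows that $H_n(T,x)$ is the expectation of
\[
\one_{\{X_T>0\}}\sup_mQ_{0,T}(m,[n,\infty))+\one_{\{X_T=0\}}Q_{0,T}(0,[n,\infty)).
\]
Comparing with \eqref{harm} for a larger horizon and $\sigma=T$ gives the monotonicity. There is $t>0$ with $\PP_x(X_t\ge x)=c>0$, so by monotonicity in the initial mass,
\begin{equation}\label{alive}
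\PP_x(X_{jt}\ge x)\ge c^j,\qquad j\ge1 .
\end{equation}
Hence $\PP_x(X_T>0)>0$, and $H_n(T,x)>0$ for all $n$, $T$ and $x>0$. By \eqref{grey}, either $\beta>0$ or $\Pi$ is infinite. Therefore $Q_{0,T/2}(m,n)>0$ on $\{X_{T/2}>0\}$ for all $m\ge n\ge1$, and \eqref{harm} gives $h_n(T,x)>0$.
\end{proof}

For a sequence $f=(f_n)$ of functions with $\sum_n|f_n|$ bounded, put $f_{-1}=0$ and
\begin{align*}
(Bf)_n(x)={}&xa(x)\big(f_{n-1}(x)-f_n(x)\big)+\frac\beta x\big((n+1)nf_{n+1}(x)-n(n-1)f_n(x)\big)\\
&+x\int_0^\infty\Big(\sum_mf_m(x+r)c_{r/(x+r)}(m,n)-f_n(x+r)\Big)\Pi(\dd r).
\end{align*}
By \eqref{cz}, $(Bh)_n(T,x)$ is bounded for $x$ in a compact subset of $(0,\infty)$, uniformly in $T$. This bound requires no smoothness of $h$.

\begin{lemma}
If the bounded stopping time $\sigma<T$ is at most the exit time of $X$ from a compact subinterval of $(0,\infty)$, then
\begin{equation}\label{dynkin}
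h_n(T,x)=\EE_x\Big[h_n(T-\sigma,X_\sigma)+\int_0^\sigma(Bh)_n(T-s,X_s)\dd s\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_s(n)=\sum_mh_m(T-\sigma,X_\sigma)Q_{s,\sigma}(m,n)$ for $s\le\sigma$. The Kolmogorov equation for the law of the chain reads
\begin{align*}
\mu_0(n)-\mu_\sigma(n)={}&\int_0^\sigma X_sa(X_s)\big(\mu_s(n-1)-\mu_s(n)\big)\dd s\\
&+\int_0^\sigma\frac{\beta}{X_s}\big((n+1)n\mu_s(n+1)-n(n-1)\mu_s(n)\big)\dd s\\
&+\sum_{0<s\le\sigma}\Big(\sum_m\mu_s(m)c_{z_s}(m,n)-\mu_s(n)\Big).
\end{align*}
All terms are integrable by \eqref{cz}. By \eqref{harm} and the strong Markov property, the optional projection of $\mu_s$ on $[0,\sigma]$ is $h(T-s,X_s)$. Take expectations, replace $\mu$ by this projection, and apply the compensation formula.
\end{proof}

\section{Regularity of the weights}\label{reg}

We first prove Lipschitz continuity in the horizon. This allows finite and infinite horizons to be treated together when we turn to the mass variable.

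\begin{lemma}\label{coupling}
Assume \eqref{grey}. Let $X$ and $X'$ solve \eqref{X} with the same noise, from $y$ and $y'$, where $0\le y<y'\le y+1$. For each $t>0$,
\[
\EE\big[(1+X_t+X'_t)\one_{\{X_t\ne X_t'\}}\big]\le C_t(1+y)(y'-y).
\]
\end{lemma}

\begin{proof}
The difference $V=X'-X\ge0$ is driven by the noise in the strip $(X,X']$. Its drift is at most $(\alpha+K)V$, and $[X,V]=0$. In particular $\EE V_t\le C_t(y'-y)$. Let $v$ solve $v'=\psi(v)-Kv$ with $v(t)=\theta$. The processes $1-\e^{-v(s)V_s}$ and $\e^{-|\alpha|s}(1+X_s)$, $s\le t$, are non-negative supermartingales with zero covariation, so their product is a supermartingale. By \eqref{grey}, $v(0)$ stays bounded as $\theta\to\infty$. Hence $\EE[(1+X_t)\one_{\{V_t>0\}}]\le C_t(1+y)(y'-y)$.
\end{proof}

\begin{lemma}\label{time}
Assume \eqref{grey}. For every $n$ and all $\varepsilon,x_1>0$, the function $T\mapsto h_n(T,x)$ is Lipschitz on $[3\varepsilon,\infty)$, uniformly in $x\le x_1$.
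\end{lemma}

\begin{proof}
Monotonicity in the horizon gives the bound on average in time. We make it pointwise by stopping $X$ at a time with a bounded density.

Fix $\delta>0$ and put $d(t,y)=\sum_{j\ge1}(H_j(t,y)-H_j(t+\delta,y))$. By Lemma \ref{basic}, the terms are non-negative, $d(t,y)\le c_ty$, and
\begin{equation}\label{dint}
\int_\varepsilon^\infty d(t,y)\dd t\le c_\varepsilon\delta y .
\end{equation}
Since $1-G(t,y,p)=(1-p)\sum_{j\ge1}H_j(t,y)p^{j-1}$, we have $G(t+\delta,y,p)-G(t,y,p)\le d(t,y)$ for all $p$. Put $F(t,y)=\EE_yd(t,X_\varepsilon)$. For $T\ge3\varepsilon$ and a possibly randomised stopping time $\sigma\le\varepsilon$, formula \eqref{Gmart} at time $\sigma+\varepsilon$ gives
\begin{equation}\label{HF}
2^{-n}\big(H_n(T,x)-H_n(T+\delta,x)\big)\le G(T+\delta,x,\tfrac12)-G(T,x,\tfrac12)\le\EE_xF(T-\varepsilon-\sigma,X_\sigma).
\end{equation}
By Lemma \ref{coupling} and \eqref{dint}, $F(t,\cdot)$ is continuous, and
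\[
\int_\varepsilon^\infty F(t,y)\dd t\le C\delta y,\qquad\int_\varepsilon^\infty|F(t,y')-F(t,y)|\dd t\le C\delta(1+y)(y'-y)
\]
for $y<y'\le y+1$. The supremum of $F(t,\cdot)$ on $[y,y+1]$ is at most its value at $y$ plus the increasing limit of its variations along dyadic partitions. Therefore
\begin{equation}\label{supF}
\int_\varepsilon^\infty\sup_{[y,y+1]}F(t,\cdot)\,\dd t\le C\delta(1+y).
\end{equation}

Let $\sigma_1$ be the time of the first jump of $X$ larger than $1$. Let $\sigma$ be the minimum of $\sigma_1$ and an independent uniform variable on $(0,\varepsilon)$. It\^o's formula and Gronwall's lemma give $\EE_x[(1+X_s)^4;s<\sigma_1]\le C$ for $s\le\varepsilon$ and $x\le x_1$. By the compensation formula, for $j\in\NN_0$,
\[
\PP_x\big(\sigma\in\dd s,\ X_{\sigma-}\in[j,j+1),\ \Delta X_\sigma\in\dd r\big)\le C(1+j)^{-3}\dd s\,\pi(\dd r),
\]
where $\pi=\delta_0+\Pi|_{(1,\infty)}$. By \eqref{supF}, the right side of \eqref{HF} is at most
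\[
C\delta\sum_{j\ge0}(1+j)^{-3}\int(1+j+r)\pi(\dd r)\le C\delta .
\]
As $h_n=H_n-H_{n+1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{space}
For every horizon $T$ and every $n$, the function $f(s,x)=h_n(T-s,x)$ is differentiable in $x$, and both $f$ and $\partial_xf$ are continuous on $[0,T)\times(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $t_1<T$ and put $t_2=\min(1,(T-t_1)/2)$. All estimates below are uniform in $s\le t_1$. Let $J\subset(0,\infty)$ be a compact interval, and let $\sigma\le t_2$ be a stopping time no larger than the exit time from $J$. By \eqref{dynkin}, and Lemma \ref{time} if $T<\infty$,
\begin{equation}\label{almost}
|f(s,x)-\EE_xf(s,X_\sigma)|\le C\EE_x\sigma+\PP_x(X_\sigma\notin J).
\end{equation}

\emph{Step 1: $f$ is locally Lipschitz in $x$.} Let $y<x$ lie in $[l,l']\subset(0,\infty)$, and let $\tau$ be the exit time from $(y,l'+1)$. For $\lambda>\lambda^*$, the function $\phi=1-\e^{-\lambda(\cdot-y)}$ satisfies $L\phi\le-c$ on $[y,l'+1]$. It vanishes at $y$ and is at least $c$ beyond $l'+1$. There are no negative jumps, so Dynkin's formula gives
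\[
\EE_x\tau+\PP_x(X_\tau\ne y)\le C\phi(x)\le C(x-y).
\]
Taking $\sigma=\tau\wedge t_2$ in \eqref{almost}, we obtain $|f(s,x)-f(s,y)|\le C(x-y)$. In particular every $h_m$ is continuous in $x$. By Scheff\'e's lemma and \eqref{cz}, so is $(Bh)_n$.

\emph{Step 2: unbounded variation.} Suppose that $\beta>0$ or $\int_0^1r\Pi(\dd r)=\infty$. Let $\sigma_t$ be the inverse of $\int_0^\cdot X_u\dd u$. Until the exit from $J$, Lamperti's time change gives
\[
X_{\sigma_t}=x+\xi_t-\int_0^t\gamma(X_{\sigma_u})\dd u,
\]
where $\xi$ is a L\'evy process with $\EE\e^{-\theta\xi_t}=\e^{t\psi(\theta)}$. Until then $\sigma_t\le Ct$ and $|X_{\sigma_t}-x-\xi_t|\le Ct$. For $x$ in a compact interval $J'$ inside the interior of $J$, the time-changed process leaves $J$ before $t$ with probability $O(t)$. Let $\mathcal T_t$ be the semigroup of $\xi$, and extend $f$ by $0$ to $x<0$. Step 1 and \eqref{almost} give $|\mathcal T_tf(s,\cdot)-f(s,\cdot)|\le Ct$ on $J'$.

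Let $\chi$ be smooth with support in the interior of $J'$, and put $u=\chi f(s,\cdot)$. Omitting $s$, we have
\[
(\mathcal T_tu-u)(x)=\big[\chi(\mathcal T_tf-f)+f(\mathcal T_t\chi-\chi)\big](x)+\EE\big[(\chi(x+\xi_t)-\chi(x))(f(x+\xi_t)-f(x))\big].
\]
On $J'$ the last term is $O(\EE[\xi_t^2\wedge1])=O(t)$. Off $J'$ we have $|\mathcal T_tu|\le C\PP(|\xi_t|>c)=O(t)$. Thus $F_t=(u-\e^{-t}\mathcal T_tu)/t$ is uniformly bounded. It tends to $0$ to the right of $J'$ as $t\to0$, since $\xi$ has no negative jumps.

The $1$-resolvent of $\xi$ has density
\[
k(y)=\Phi'(1)\e^{\Phi(1)y}-\mathcal W^{(1)}(y),
\]
where $\Phi$ is the right inverse of $\psi$ and $\mathcal W^{(1)}$ is the $1$-scale function. In unbounded variation, $\mathcal W^{(1)}$ is continuous and non-decreasing on $\mathbb R$, zero on $(-\infty,0]$, and $C^1$ on $(0,\infty)$; see \cite[Chapter 8]{Kyp}. So $k$ is locally absolutely continuous, and $k'$ is integrable on every left half-line.

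The resolvent maps $F_t$ to $t^{-1}\int_0^t\e^{-v}\mathcal T_vu\,\dd v$, which tends to $u$. If $F$ is a weak-$*$ limit point of $F_t$, then $u(x)=\int k(y-x)F(y)\dd y$, and $F$ vanishes to the right of $J'$. Hence
\[
u'(x)=-\int k'(y-x)F(y)\dd y .
\]
Translation is continuous in $L^1$, so $u'$ has a local modulus of continuity which does not depend on $s$. Together with the joint continuity of $f$, this gives the joint continuity of $\partial_xf$.

\emph{Step 3: bounded variation.} Here \eqref{grey} fails, so $T=\infty$ and $f$ does not depend on $s$. Apart from its jumps, $X$ decreases at speed $v(x)=x(\int r\Pi(\dd r)-\alpha)+g(x)$. This is positive because $\psi(\infty)=\infty$. Let $x$ be interior to $J$, and let $\sigma$ be the minimum of $t$ and the exit time from $J$. As $t\to0$,
\[
\EE_xf(X_\sigma)=f(x-v(x)t)+tx\int_0^\infty(f(x+r)-f(x))\Pi(\dd r)+o(t).
\]
Indeed, by Step 1, freezing the speed costs $o(t)$, and deleting the jumps of size at most $\delta$ costs at most $Ct\int_0^\delta r\Pi(\dd r)$. The remaining jumps have finite rate and contribute the integral over $(\delta,\infty)$, up to $o(t)$. Letting $\delta\to0$ proves the expansion. Comparison with \eqref{dynkin} shows that the left derivative of $f$ exists and satisfies
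\[
v(x)f'_-(x)=(Bh)_n(\infty,x)+x\int_0^\infty(f(x+r)-f(x))\Pi(\dd r).
\]
It is continuous, so $f$ is $C^1$.
\end{proof}

\section{The skeletal equation: Proof of Theorem \ref{main}}\label{pf1}

We construct a weak solution satisfying (i)--(iii), and then prove pathwise uniqueness. The theorem follows from the Yamada--Watanabe theorem, by which weak existence and pathwise uniqueness imply strong existence and uniqueness in law \cite{Ku14}.

Write $R=(x+nr)\rho$. On compact subsets of $[0,T)\times(0,\infty)\times S$, Lemmas \ref{basic} and \ref{space} and the bound $w_m(t,y)\le m!\,y^{-m}$ give
\begin{equation}\label{Rbound}
|\rho-1|+|R-x|\le C(r\wedge1).
\end{equation}
In particular $b$ is finite and continuous.

\medskip
\noindent{\bf Construction, and properties (i)--(iii).} Fix $t<T$. Given $(X_s,s\le t)$, draw $Z_t$ from $h(T-t,X_t)$ and run the ancestral chain back to time $0$. By \eqref{harm}, the resulting laws of $((X_s,Z_s),s\le t)$ are consistent in $t$. They define a c\`adl\`ag process $(X,Z)$ on $[0,T)$ with the required state space, and $Z_0$ has law $h(T,x)$. Properties (i) and (ii) hold by construction. Since $Q_{0,t}(m,0)=\one_{\{m=0\}}\exp(-\int_0^ta(X_s)X_s\dd s)$,
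\[
\PP(Z_0=0\mid X_s,s\le t)=h_0(T-t,X_t)\exp\Big(-\int_0^ta(X_s)X_s\dd s\Big).
\]
With \eqref{G} at $p=0$, this is (iii). The Markov properties of $X$ and of the chain show that $(X,Z)$ is Markovian, with
\begin{equation}\label{trans}
\EE[F(X_t,Z_t)\mid X_s=x,Z_s=l]=\frac{\EE\big[\sum_nF(X_t,n)h_n(T-t,X_t)Q_{s,t}(n,l)\mid X_s=x\big]}{h_l(T-s,x)}.
\end{equation}

\medskip
\noindent{\bf The generator.} Let $F_j(x)=F(x,j)=f(x)\one_{\{j=n\}}$, with $n\in S$ and $f\in C_c^\infty(0,\infty)$. By \eqref{dynkin}, $h_n(T-t,X_t)$ is, before $\zeta$, a semimartingale with drift $-(Bh)_n$. By Lemmas \ref{time} and \ref{space}, its covariation with $f(X)$ can be computed from Riemann sums. The compensator has density
\[
\Gamma(f,h_n)=2\beta xf'\partial_xh_n+x\int_0^\infty(f(x+r)-f(x))(h_n(x+r)-h_n(x))\Pi(\dd r),
\]
where we omit the time argument.

The process $t\mapsto Q_{0,t}(n,l)$ is adapted and has finite variation. It satisfies the Kolmogorov equation in its first argument, with $Q_{0,t}=c_{z_t}Q_{0,t-}$ at the jumps. Integration by parts shows that $f(X_t)h_n(T-t,X_t)Q_{0,t}(n,l)$ has drift $\sum_{j\le n+1}D_j(t,X_t)Q_{0,t}(j,l)$, where
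\[
D_j=h_jLF_j+\Gamma(F_j,h_j)-F_j(Bh)_j+(B(hF))_j .
\]
These functions are bounded, locally uniformly in $t$, so no localisation is needed. If $j\notin S$, then $h_j\equiv0$, and $(Bh)_j=0$ by \eqref{dynkin}. The remaining terms of $(Bh)_j$ are non-negative, so each vanishes and $D_j=0$. If $j\in S$, collecting terms gives $D_j=h_jA_tF(\cdot,j)$, with
\begin{align*}
A_tF(x,j)={}&\big(\alpha x-g(x)+2\beta x\,\partial_x\log h_j\big)F_j'+\beta xF_j''\\
&+xa(x)\frac{h_{j-1}}{h_j}(F_{j-1}-F_j)+\frac{\beta(j+1)j}{x}\frac{h_{j+1}}{h_j}(F_{j+1}-F_j)\\
&+x\int_0^\infty\Big(\sum_m\frac{h_m(x+r)}{h_j(x)}c_{r/(x+r)}(m,j)\big(F_m(x+r)-F_j(x)\big)-rF_j'(x)\Big)\Pi(\dd r).
\end{align*}
By \eqref{trans}, $F(X_t,Z_t)-\int_0^tA_sF(X_s,Z_s)\dd s$ is a martingale for each initial value in $(0,\infty)\times S$.

Now substitute $h_m=x^mw_m/m!$. Then $x\,\partial_x\log h_j=j+x\,\partial_x\log w_j$, and the two rates on the second line become $R_0$ and $\beta R_2$ at $r=0$. The coefficient of $F_m(x+r)-F_j(x)$ on the third line, including the factor $x$, becomes $R$ if $m=j$, and $R_kr^k/k!$ if $m=j+k-1$ with $k\ge2$. Hence $A_t$ is the generator of \eqref{SDE}. A solution of this martingale problem is a weak solution of the equation on an enlarged probability space; see \cite[Theorem 2.3]{Ku11}, and \cite{EKM} for the white noise.

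\medskip
\noindent{\bf Pathwise uniqueness.} It suffices to prove uniqueness until $(t,\Lambda_t,Z_t)$ leaves a set $[0,t_1]\times J\times(S\cap[0,n_1])$, where $t_1<T$ and $J=[l,l']\subset(0,\infty)$. We have
\[
\partial_x\log R=\frac1{x+nr}+\partial_x\log w_n(t,x+r)-\partial_x\log w_n(t,x).
\]
By Lemma \ref{space}, there is therefore $\delta>0$ such that, on this set,
\begin{equation}\label{mono}
0\le\partial_xR(t,x,n,r)\le C\qquad\text{for all }r\le\delta .
\end{equation}

Call an atom of $N$ \emph{large} if $r>\delta$ and $\nu\le\sup R$, and an atom of $M$ large if $\nu\le\sup R_k$. The suprema are over $(t,x,n)$ in our set. Large atoms arrive at a finite rate. For $N$ this follows from \eqref{Rbound}. For $M$, the negative binomial series gives, for each $n\ge1$,
\[
\sum_{k\ge2}\frac{r^k}{k!}\sup_{t,x}R_k\le\frac{C}{(l+r)^{n-1}}\sum_{k\ge2}\binom{n+k-1}{k}\Big(\frac r{l+r}\Big)^k\le C(r\wedge r^2).
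\]
Two solutions which agree before a large atom agree at it. Between large atoms $Z$ equals a constant $n$, and $\Lambda$ solves
\begin{equation}\label{trunc}
\dd U_t=(b_0(U_t)+b_1(t,U_t))\dd t+\sqrt{2\beta}\int_0^{U_t}W(\dd t,\dd u)+\int_0^\delta\!\int_0^{R(t,U_{t-},n,r)}r\tilde N(\dd t,\dd r,\dd\nu),
\end{equation}
where
\[
b_0(x)=\alpha x-g(x)-x\int_{(\delta,\infty)}r\Pi(\dd r),\qquad b_1(t,x)=2\beta x\,\partial_x\log h_n+\int_{(0,\delta]}r(R-x)\Pi(\dd r).
\]
Extend \eqref{trunc} to $\mathbb R$ by evaluating all coefficients, including the upper limits of integration, at the nearest point of $J$. They are then bounded and continuous, so weak solutions exist. It is enough to prove pathwise uniqueness for this extended equation, from any starting time and point. It then has strong solutions, so a solution on a stochastic interval can be continued, and uniqueness holds on such intervals too.

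Let $U,U'$ be two solutions with the same noise and initial value, and put $D=U-U'$. Take Yamada--Watanabe functions $\phi_j\uparrow(\cdot)^+$ which vanish on $(-\infty,0]$ and satisfy $0\le\phi_j'\le1$, $\phi_j'\to\one_{(0,\infty)}$ and $0\le\phi_j''(y)\le2/(jy)$ for $y>0$. By \eqref{mono}, $D$ has no upward jumps while $D\le0$. While $D>0$, it has only upward jumps, at a rate at most $CD\,\Pi(\dd r)$, and its continuous quadratic variation grows at a rate at most $2\beta D$. The second-order terms in It\^o's formula for $\phi_j(D)$ are thus non-negative with expectation $O(1/j)$. Consequently
\begin{equation}\label{tanaka}
D_t^+=\int_0^t\one_{\{D_{s-}>0\}}\dd D_s .
\end{equation}

The same identity holds for the \emph{reference equation}, in which $b_1$ is replaced by $0$ and $R$ by $x$. Since $b_0(x)-b_0(y)\le C(x-y)$ for $x>y$, Gronwall's lemma gives pathwise uniqueness, and hence uniqueness in law, for the reference equation.

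For a solution of \eqref{trunc}, consider the stochastic exponential of
\[
-\sqrt{2\beta}\int_0^t\!\int_0^{U_s}\partial_x\log h_n\,W(\dd s,\dd u)+\int_0^t\!\int_0^\delta\!\int_0^{R}\Big(\frac{U_{s-}}{R}-1\Big)\tilde N(\dd s,\dd r,\dd\nu),
\]
with the same convention outside $J$. By \eqref{Rbound}, this martingale has bounded predictable quadratic variation, and its jumps are bounded and bounded away from $-1$. Its exponential is thus a strictly positive martingale. It is a functional of $U$, being built from the continuous martingale part and the jumps of $U$. By Girsanov's theorem, it changes the jump kernel to $x\Pi(\dd r)$ and removes $b_1$. So it turns $U$ into a weak solution of the reference equation, and \eqref{trunc} has uniqueness in law.

We finish with the classical argument for one-dimensional equations (see Le Gall \cite{LG}). By \eqref{tanaka}, $U\vee U'=U'+D^+$ also solves \eqref{trunc}. It has the same law as $U$ and $U'$, and dominates both. Hence $U=U'$. \hfill$\square$

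\section{Poisson skeletons: Proof of Theorem \ref{poisson}}\label{pf2}

If $a=\psi(\lambda)+\lambda\gamma$, then $\e^{-\lambda Y}\cE$ is a bounded martingale by \eqref{ito}. Hence $G(\infty,x,p)=\e^{-\lambda x(1-p)}$.

Conversely, suppose that $G(\infty,x,p)=\e^{-(1-p)\mu(x)}$. By Lemmas \ref{basic} and \ref{space}, $\mu=-\log h_0$ is positive and $C^1$, and $\lambda(x):=\mu(x)/x$ is bounded. Moreover $\mu$ is non-decreasing, by the strong Markov property, because $X$ must visit every lower level in order to tend to $0$.

Fix $x$ and put
\[
\Delta(r)=x\big(\lambda(x+r)-\lambda(x)\big),\qquad\epsilon(r)=1-\exp\Big(-\frac{r\mu(x+r)}{x+r}\Big).
\]
Then $|\Delta|+\epsilon\le C(r\wedge1)$. Monotonicity of $\mu$ gives $\epsilon\ge c(r\wedge1)$, so $\epsilon\ge c|\Delta|$.

By \eqref{Gmart}, $\exp(-(1-P_t)\mu(X_t))\cE_t$ is a martingale. In the state $(X,1-P)=(x,q)$, a jump of $X$ of size $r$ multiplies it, on average, by $\e^{-q\Delta}(1-q\epsilon)$. By \eqref{dynkin}, $\mu(X)$ is a semimartingale whose drift is a continuous function of $X$. Apply It\^o's formula to the pair $(P,\mu(X))$, and set the drift at time $0$ equal to zero. We find that
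\begin{equation}\label{qeq}
xI(q)+\beta q^2\Big(x\mu'(x)^2-\frac{\mu(x)^2}{x}\Big)\quad\text{is linear in }q\in[0,1],
\end{equation}
where
\[
I(q)=\int_0^\infty\big[(\e^{-q\Delta}-1+q\Delta)+q\epsilon(1-\e^{-q\Delta})\big]\Pi(\dd r).
\]
The function $I$ is entire, so it is a polynomial on all of $\mathbb R$.

Let $q\to+\infty$. Where $\Delta<0$ and $q|\Delta|\ge2/c$, the integrand is at most $1-\e^{q|\Delta|}$. Elsewhere it is at most $Cq^2(r^2\wedge1)$. If $\Pi(\Delta<0)>0$, then $I(q)$ tends to $-\infty$ exponentially fast, which is impossible. So $\Delta\ge0$ almost everywhere. Now let $q\to-\infty$. Both terms of the integrand are non-negative, and $I$ grows exponentially unless $\Delta=0$ almost everywhere.

By continuity, $\lambda(x+r)=\lambda(x)$ for all $x$ and all $r>0$ in the support of $\Pi$. If $\Pi\ne0$, then $\lambda(\cdot)$ has a period $r>0$. For $x<x'$, monotonicity of $\mu$ gives $(x+jr)\lambda(x)\le(x'+jr)\lambda(x')$ for all $j\ge1$. Letting $j\to\infty$ shows that $\lambda(\cdot)$ is non-decreasing, and hence constant. If $\Pi=0$, then $\beta>0$ and \eqref{qeq} gives $x\mu'=\mu$, so again $\lambda$ is constant. Thus $\e^{-\lambda Y}\cE$ is a martingale, and \eqref{ito} forces $a=\psi(\lambda)+\lambda\gamma$.

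Finally let $a=0$. Then $S\neq\{0\}$ means that $X$ can tend to infinity, and the last identity makes $\gamma$ constant. Conversely, if $\gamma$ is constant and $X$ can tend to infinity, then $\psi(\theta)+\gamma\theta$ has a positive root $\lambda$. \hfill$\square$

\section{When a spine emerges: Proof of Theorem \ref{spine}}\label{pf3}

Write $u(t,y)=\PP_y(\zeta>t)=H_1(t,y)$. By Theorem \ref{main}, given $Z^T_0\ge1$, the process $\Lambda^T$ has the law of $X$ given $\zeta>T$. Since $a=0$, the process $Z^T$ is non-decreasing.

\medskip
\noindent{\bf (i)} As $\gamma$ is non-decreasing, $\gamma(X)Y\ge g(Y)$ and $\gamma(X)(X-Y)\ge g(X-Y)$. The comparison argument of \cite[Theorem 2.2]{DL} then bounds $Y$ and $X-Y$ above by two independent solutions of \eqref{X}. It follows that $u(t,\cdot)$ is subadditive. Taking $p=1/2$ and using the symmetry of the two types, it also follows that
\[
\tfrac12H_2(t,y)\le1-2G(t,y,\tfrac12)+h_0(t,y)=\PP_{y,1/2}(Y_t>0,\ X_t-Y_t>0)\le u(t,y)^2 .
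\]
Choose $\varepsilon>0$ with $\PP_x(X_{t_0}\ge\varepsilon)>0$. Then $u(T,x)\ge c\,u(T-t_0,\varepsilon)$, and subadditivity gives $u(T-t_0,y)\le C(1+y)u(T,x)$. Hence
\[
\PP(Z^T_{t_0}\ge2\mid Z_0^T\ge1)=\frac{\EE_xH_2(T-t_0,X_{t_0})}{u(T,x)}\le C\,\EE_x\big[(1+X_{t_0})u(T-t_0,X_{t_0})\big].
\]
This tends to $0$ by dominated convergence.

\medskip
\noindent{\bf (ii)} In view of (i), it suffices to show that
\begin{equation}\label{ratio}
\frac{u(T-t_0,X_{t_0})}{u(T,x)}\longrightarrow\e^{\lambda_0t_0}\frac{\varphi(X_{t_0})}{\varphi(x)}\qquad\text{in }L^1(\PP_x).
\end{equation}
If $\gamma$ is constant, then $u(T,y)=1-\e^{-yv(T)}$, where $v'=-\psi(v)-\gamma v$ and $v\to0$. So \eqref{ratio} holds with $\varphi(y)=y$ and $\lambda_0=\gamma-\alpha$.

Let $\gamma$ be unbounded. Consider $\mathcal P_tf(y)=\EE_y[f(X_t);t<\zeta]$ on the space of functions $f$ such that $f(y)/(1+y)$ belongs to $C_0(0,\infty)$, with the corresponding norm. By Lemma \ref{coupling}, for $t>0$ the image of the unit ball is locally equi-Lipschitz on $[0,\infty)$ and vanishes at $0$. For every $m>0$ we have $\alpha y-g(y)\le C_m-my$, so $\EE_yX_t=o(y)$ as $y\to\infty$. By the Arzel\`a--Ascoli theorem, $\mathcal P_t$ is compact. The semigroup is weakly, hence strongly, continuous. It is irreducible by the proof of Lemma \ref{basic}, and its growth bound $-\lambda_0$ is finite by \eqref{alive}.

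For a positive, irreducible, compact semigroup with finite growth bound, $\e^{\lambda_0t}\mathcal P_t$ converges in norm to a rank-one operator, given by a strictly positive eigenfunction and a strictly positive functional \cite[Section VI.3]{EN}. Applying this to $u(T,\cdot)=\mathcal P_{T-1}u(1,\cdot)$ gives \eqref{ratio}.

\medskip
\noindent{\bf (iii)} Here $L=y\,\partial_y^2-y^\kappa\partial_y$. We show that the conditioned mass is so large that two lines have a fair chance of never merging. Put $\vartheta=\kappa/(1-\kappa)\in(0,1)$ and $\ell(T)=-\log u(T,1)$. The scale function has derivative $\exp(y^\kappa/\kappa)$, so
\begin{equation}\label{hit}
\e^{-Cy^\kappa}\le\PP_1(X\text{ hits }y)\le C\e^{-cy^\kappa},\qquad y\ge1 .
\end{equation}

We first check that $\ell(T)$ has order $T^\vartheta$. Let $y=mT^{1/(1-\kappa)}$ with $m$ large. While $X\in(y/2,2y)$, its drift over time $T$ is at most $y/4$ in size, and its martingale part has variance at most $4yT=o(y^2)$. Hence $u(T,y)\ge1/2$ for large $T$, and \eqref{hit} gives $\ell(T)\le CT^\vartheta$.

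For the other bound, take $y=T^{1/(1-\kappa)}$, $\theta=y^{2\kappa-1}/4$ and $f(v)=\exp(\theta v^{1-\kappa})$. On $(0,y)$,
\[
Lf(v)\le\big(\theta^2v^{1-2\kappa}-\theta(1-\kappa)\big)f(v)\le-\theta f(v)/4 .
\]
So $X$ stays in $(0,y)$ until time $T$ with probability at most $f(1)\e^{-T^\vartheta/16}$. With \eqref{hit}, this shows that
\[
c_0:=\liminf_{T\to\infty}T^{-\vartheta}\ell(T)\in(0,\infty).
\]

Choose $c_1>c_0$ with $c_1(2^\vartheta-1)<c_0$. The sequence $\ell(j)-c_1j^\vartheta$ is unbounded below, so it reaches a new minimum at infinitely many integers $T$. We consider only these $T$. For an integer $1\le s\le(T-1)/2$, concavity gives
\begin{equation}\label{record}
\ell(T)-\ell(T-1-s)\le c_1\big(T^\vartheta-(T-1-s)^\vartheta\big)\le c_1+c_1(2^\vartheta-1)s^\vartheta .
\end{equation}
For $1\le j\le T-2$, put $s=\min(j,T-1-j)$ and let $E_j$ be the event that $X_t\le s^{1+\kappa}$ for some $t\in[j,j+1]$. By the strong Markov property, monotonicity and \eqref{hit},
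\[
\PP_1(E_j,\ \zeta>T)\le u(j,1)\,u(T-1-j,s^{1+\kappa})\le u(s,1)\,u(T-1-s,1)\,\e^{Cs^{\kappa(1+\kappa)}}.
\]
Since $\kappa(1+\kappa)<\vartheta$, the bound \eqref{record} yields $\PP_1(E_j\mid\zeta>T)\le C\e^{-cs^\vartheta}$, uniformly in $T$.

We can therefore fix $j_0\ge2$ such that, for all large $T$ under consideration, the event $\Omega_T=\bigcap_{j_0\le j<T-j_0}E_j^c$ has probability at least $u(T,1)/2$. This event is determined at time $T-j_0$. On it $X_{T-j_0}\ge2$ and
\[
\int_{j_0}^{T-j_0}\frac{\dd t}{X_t}\le2\sum_{s\ge1}s^{-1-\kappa}<\infty .
\]
From any level at least $2$, the process stays above $1$ for a time $j_0$ with probability at least $c$. The formula for $H_2$ in the proof of Lemma \ref{basic} now gives
\[
\PP(Z^T_{j_0}\ge2)\ge\EE_1\big[Q_{j_0,T}(2,2);\zeta>T\big]=\EE_1\Big[\exp\Big(-2\int_{j_0}^T\frac{\dd t}{X_t}\Big);\zeta>T\Big]\ge c\,u(T,1).
\]
Since $\PP(Z_0^T\ge1)=u(T,1)$, this proves (iii) with $t_0=j_0$. \hfill$\square$

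\end{document}
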